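\documentclass[12pt]{amsart}
\usepackage{amssymb,stmaryrd,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\inv}{\mathcal{I}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cb}[1]{{\llbracket #1\rrbracket}}
\newcommand{\intd}{\,\mathsf{d}}

\title{Infinite Sumsets from the Mean Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kra, Moreira, Richter and Robertson showed that a set of natural numbers with positive upper Banach density contains a sum of $k$ infinite sets, for every $k$. We give a short proof in which the only ergodic theorem used is von Neumann's. It rests on a Fubini theorem for extreme invariant means, and needs neither nilsystems nor the Kronecker factor.
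\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Szemer\'edi's theorem~\cite{S}, positive density forces a set of integers to contain finite arithmetic progressions of every length. Erd\H{o}s asked which infinite patterns it forces, and proposed the sum $B_1+B_2$ of two infinite sets. Following partial progress in~\cite{DGJLLM}, Moreira, Richter and Robertson~\cite{MRR} confirmed this conjecture. Shorter proofs appear in~\cite{Host,KMRR-short}.

Our subject is the extension to any number of summands, due to Kra, Moreira, Richter and Robertson. Call a sequence $(\Phi_N)$ of finite non-empty subsets of $\N=\{1,2,\dots\}$ a \emph{F\o lner sequence} if $|(\Phi_N-t)\cap\Phi_N|/|\Phi_N|\to1$ for each $t\in\N$. We say that $A\subset\N$ has \emph{positive upper Banach density} if $|A\cap\Phi_N|/|\Phi_N|$ has a positive limit along some F\o lner sequence.

\begin{Theorem}[{\cite[Theorem 1.1]{KMRR}}]\label{thm:main}
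Let $A\subset\N$ have positive upper Banach density and let $k\in\N$. Then $B_1+\cdots+B_k\subset A$ for some infinite sets $B_1,\dots,B_k\subset\N$.
\end{Theorem}

The proof in~\cite{KMRR} uses the Host--Kra structure theorem~\cite{HK}, equidistribution on nilmanifolds, and a continuous ergodic decomposition. Structure theory also underlies the stronger density finite sums theorem~\cite{KMRR-FS} and its extension to abelian groups by Ackelsberg, Jamneshan and Shalom~\cite{AJS}. The most elementary earlier proof of Theorem~\ref{thm:main} that we know is by Li and Su~\cite{LS}, and it too covers abelian groups. They avoid higher-order structure theory by building a dynamical cube one dimension at a time. At each stage they pass to a new Kronecker factor and a new F\o lner sequence, select a generic point for an ergodic component of a relative product, and propagate a condition on topological supports. (There is also a model theoretic approach to infinite sumsets~\cite{MP}. We have seen only excerpts of it and make no comparison.)

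The proof given here uses no eigenfunctions, generic points, ergodic decompositions or special topological models. Apart from basic functional analysis and measure theory, it relies only on the mean ergodic theorem.

An \emph{invariant mean} is a positive linear functional $\M$ on $\ell^\infty(\N)$ with $\M(1)=1$ and $\M_n\,u(n+1)=\M_n\,u(n)$, where the subscript names the variable being averaged. The extreme points of the convex set of invariant means are called \emph{ergodic means}. Write $\cb{k}=\{0,1\}^k$ and $\epsilon\cdot n=\epsilon_1n_1+\cdots+\epsilon_kn_k$. We deduce Theorem~\ref{thm:main} from the following Fubini theorem.

\begin{Theorem}\label{thm:fubini}
Let $\M$ be an ergodic mean, let $k\in\N$, and let $f_\epsilon\colon\Z\to\C$ be bounded for each $\epsilon\in\cb{k}$. Then the value of
\begin{equation}\label{eq:iterated}
\M_{n_k}\cdots\M_{n_1}\prod_{\epsilon\in\cb{k}}f_\epsilon(\epsilon\cdot n)
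\end{equation}
does not change when the $k$ means are applied in a different order.
\end{Theorem}

The form of the product matters, since the two iterated means of $\one[n<m]$ are $0$ and $1$. So does ergodicity: if $\M$ is a limit point of Ces\`aro averages and $f(n)=(-1)^{\lfloor\sqrt{|n|}\rfloor}$, then the two iterated means of $f(n)f(n+m)$ are again $0$ and $1$.

To obtain a sumset, we enlarge finite sets $B_1,\dots,B_k$ one element at a time while keeping an expression of the form \eqref{eq:iterated} positive. The set belonging to the outermost mean can always be enlarged, and Theorem~\ref{thm:fubini} lets each set take that position. Theorem~\ref{thm:fubini} follows from an ergodic theorem on cubes, Theorem~\ref{thm:ergodic}, by computing three inner products. To prove that theorem, we obtain weak convergence from the ergodicity of $\M$ and upgrade it to norm convergence using Proposition~\ref{prop:upgrade}. Thus the argument runs as follows.
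\[
\text{Proposition~\ref{prop:upgrade}}
\ \overset{\S\ref{sec:induction}}{\Longrightarrow}\
\text{Theorem~\ref{thm:ergodic}}
\ \overset{\S\ref{sec:swap}}{\Longrightarrow}\
\text{Theorem~\ref{thm:fubini}}
\ \overset{\S\ref{sec:sumsets}}{\Longrightarrow}\
\text{Theorem~\ref{thm:main}}
\]

Several of the ideas come from earlier work. The plan of finding a measure on cubes with a prescribed first vertex, and using its symmetry to carry recurrence from one direction to the others, is that of~\cite{KMRR}, building on the cubic measures of~\cite{HK}. Choosing elements so as to keep a measure positive follows~\cite{KMRR-FS,KMRR-short}. Extreme invariant means are classical (see~\cite{Jerison}, and~\cite{RT} for a recent combinatorial application). Lemma~\ref{lem:onedirection} is a form of Furstenberg's relative product argument~\cite{F}. The way directions are combined in Proposition~\ref{prop:upgrade} is modelled on the treatment of compact extensions by Furstenberg and Katznelson~\cite{FK}, and is related to the concatenation theorems of Tao and Ziegler~\cite{TZ}. What we add is that the measure can be defined by iterating a single ergodic mean, together with a direct proof of its symmetry.

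\section{Preliminaries}\label{sec:prelim}

This section fixes notation and records the standard facts that we need. Functions are complex valued, and inner products are linear in the first argument. An unlabelled norm is a Hilbert space norm. For a map $T$ we write $Tf=f\circ T$.

\subsection*{Ergodic means}
Every invariant mean vanishes on finitely supported sequences and commutes with complex conjugation. About ergodic means we need only the following.

\begin{Lemma}\label{lem:means}
\leavevmode
\begin{enumerate}
\item[(i)] If $A\subset\N$ has positive upper Banach density, then $\M(\one_A)>0$ for some ergodic mean $\M$.
\item[(ii)] If $\M$ is an ergodic mean and $u\in\ell^\infty(\N)$, then
\[
\lim_{H\to\infty}\M_n\Bigl|\frac1H\sum_{h=1}^Hu(n+h)-\M(u)\Bigr|^2=0.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Take a F\o lner sequence along which $A$ has positive density. Any weak* limit point of the averages over $\Phi_N$ is an invariant mean that is positive on $\one_A$. The invariant means form a weak* compact convex set, so (i) follows from the Krein--Milman theorem.

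For (ii), identify $\ell^\infty(\N)$ with $C(\beta\N)$. Then $\M$ is a regular Borel probability measure on $\beta\N$, preserved by the continuous extension of $n\mapsto n+1$. If an invariant set had measure strictly between $0$ and $1$, conditioning on it and on its complement would show that $\M$ is not extreme. So this measure is ergodic, and (ii) is the mean ergodic theorem for it.
\end{proof}

\subsection*{Means of vectors}
Let $\M$ be an invariant mean and let $(v_n)$ be a bounded sequence in a Hilbert space. We denote by $\M_n v_n$ the unique vector $v$ with $\langle v,w\rangle=\M_n\langle v_n,w\rangle$ for all $w$. Applying this definition twice, and then invariance, gives
\begin{equation}\label{eq:norm}
\|v\|^2=\M_n\M_m\langle v_n,v_m\rangle=\M_n\M_h\langle v_n,v_{n+h}\rangle.
\end{equation}
The \emph{Hilbert space of} a positive semidefinite Hermitian form is obtained by factoring out the null vectors and completing.

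\subsection*{Conditional expectation}
Let $T_1,\dots,T_k$ be commuting homeomorphisms of a compact metric space $Y$ that preserve a Borel probability measure $\sigma$. For $S\subset\{1,\dots,k\}$, let $\inv_S$ be the $\sigma$-algebra of Borel sets invariant under every $T_i$ with $i\in S$, and let $\E_S$ be the conditional expectation on $\inv_S$. In particular $\E_\emptyset$ is the identity. We abbreviate $\{j\}$ to $j$, and call $\sigma$ \emph{jointly ergodic} if every set in $\inv_{\{1,\dots,k\}}$ has measure $0$ or $1$.

The mean ergodic theorem states that
\[
\frac1{|I_N|}\sum_{n\in I_N}T_j^nf\longrightarrow\E_jf\quad\text{in }L^2(\sigma)
\]
whenever $f\in L^2(\sigma)$ and $I_N\subset\N$ are intervals with $|I_N|\to\infty$. It follows that the projections $\E_j$ commute. Hence $\E_S=\prod_{i\in S}\E_i$, and so
\begin{equation}\label{eq:commute}
\E_j\E_S=\E_{S\cup\{j\}}.
\end{equation}
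The \emph{relative product} of $\sigma$ over $\inv_j$ is the $(T_j\times T_j)$-invariant probability measure $\lambda_j$ on $Y\times Y$ that satisfies
\begin{equation}\label{eq:relative}
\int f\otimes g\intd\lambda_j=\int\E_jf\cdot\E_jg\intd\sigma
\end{equation}
for all $f,g\in L^\infty(\sigma)$. See~\cite[Chapters 2, 5 and 6]{EW} for this material.

\section{Theorem~\ref{thm:fubini} implies Theorem~\ref{thm:main}}\label{sec:sumsets}

Fix $k\in\N$ and a set $A\subset\N$ of positive upper Banach density. Using Lemma~\ref{lem:means}(i), choose an ergodic mean with $\M(\one_A)>0$. For finite, possibly empty, sets $B_1,\dots,B_k\subset\N$ put
\[
d(B_1,\dots,B_k)=\M_{n_k}\cdots\M_{n_1}\,\one\bigl[(B_1\cup\{n_1\})+\cdots+(B_k\cup\{n_k\})\subset A\bigr].
\]
This has the form \eqref{eq:iterated}, with
\[
f_\epsilon(t)=\one\Bigl[t+\sum_{i\,:\,\epsilon_i=0}B_i\subset A\Bigr].
\]
Here a sum of no sets is $\{0\}$, and a sum with an empty summand is empty. By Theorem~\ref{thm:fubini}, the function $d$ is symmetric in its $k$ arguments.

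\begin{Lemma}\label{lem:step}
Suppose that $d(B_1,\dots,B_k)>0$ and let $1\le i\le k$. Then there are infinitely many $b\in\N$ for which $d$ remains positive when $B_i$ is replaced by $B_i\cup\{b\}$.
\end{Lemma}

\begin{proof}
By symmetry we may take $i=k$. For $b\in\N$ define a function on $\N^{k-1}$ by
\[
U_b(n_1,\dots,n_{k-1})=\one\Bigl[b+\sum_{j<k}(B_j\cup\{n_j\})\subset A\Bigr].
\]
We work in the Hilbert space of the form
\[
\langle\alpha,\beta\rangle=\M_{n_{k-1}}\cdots\M_{n_1}\Bigl(\alpha\,\overline\beta\prod_{c\in B_k}U_c\Bigr)
\]
on $\ell^\infty(\N^{k-1})$, and set $U=\M_nU_n$. Since $\langle U,1\rangle=d(B_1,\dots,B_k)>0$, the vector $U$ is non-zero. By \eqref{eq:norm},
\[
\M_b\,d(B_1,\dots,B_{k-1},B_k\cup\{b\})=\M_b\M_n\langle U_b,U_n\rangle=\|U\|^2>0.
\]
A non-negative sequence with positive mean has infinitely many positive terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
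By invariance,
\[
d(\emptyset,\dots,\emptyset)=\M_{n_k}\cdots\M_{n_1}\one_A(n_1+\cdots+n_k)=\M(\one_A)>0.
\]
Starting from the empty sets, use Lemma~\ref{lem:step} to add a new element to each of $B_1,\dots,B_k$ in turn, and repeat this indefinitely. At every stage $d(B_1,\dots,B_k)>0$, which forces $B_1+\cdots+B_k\subset A$. The unions over all stages are therefore $k$ infinite subsets of $\N$ whose sum lies in $A$.
\end{proof}

\section{Measures on cubes}\label{sec:cubes}

In this section we view iterated means as measures, state an ergodic theorem for those measures, and derive Theorem~\ref{thm:fubini} from it. From now on $\M$ is a fixed ergodic mean.

\subsection{Defining the measures}
Let $T$ be a homeomorphism of a compact metric space $X$ and let $a\in X$. We also write $T$ for the map on $X^{\cb{k}}$ that applies $T$ in every coordinate. By convention $X^{\cb{0}}=X$.

\begin{Definition}\label{def:sigma}
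Let $\sigma_0$ be the point mass at $a$. For $k\in\N$, let $\sigma_k$ be the Borel probability measure on $X^{\cb{k}}$ such that
\[
\int F\intd\sigma_k=\M_{n_k}\cdots\M_{n_1}F\bigl((T^{\epsilon\cdot n}a)_{\epsilon\in\cb{k}}\bigr)
\]
for all $F\in C(X^{\cb{k}})$.
\end{Definition}

Sorting coordinates by their last digit identifies $X^{\cb{k+1}}$ with $X^{\cb{k}}\times X^{\cb{k}}$. For $k\ge0$ and $f,g\in C(X^{\cb{k}})$ the definition then gives
\begin{equation}\label{eq:recursion}
\int f\otimes g\intd\sigma_{k+1}=\M_n\int f\cdot T^ng\intd\sigma_k.
\end{equation}
The map $T$ need not preserve $\sigma_k$, so we apply it only to continuous functions. For $g\in C(X^{\cb{k}})$ and $H\in\N$ write
\[
g_H=\frac1H\sum_{h=1}^HT^hg\in C(X^{\cb{k}})
\qquad\text{and}\qquad
Pg=\M_nT^ng\in L^2(\sigma_k).
\]
The next theorem, proved in Section~\ref{sec:proof}, says that the average of $T^ng$ over most long intervals is close to $Pg$.

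\begin{Theorem}\label{thm:ergodic}
For every $k\ge0$ and every $g\in C(X^{\cb{k}})$,
\begin{equation}\label{eq:ergodic}
\lim_{H\to\infty}\M_n\|T^ng_H-Pg\|_{L^2(\sigma_k)}^2=0.
\end{equation}
\end{Theorem}

\subsection{Theorem~\ref{thm:ergodic} implies Theorem~\ref{thm:fubini}}\label{sec:swap}
We first use Theorem~\ref{thm:ergodic} to justify one special interchange of means, and then reduce every other interchange to it.

\begin{Lemma}\label{lem:special}
For every $k\ge0$ and $G\in C(X^{\cb{k}})$, with inner products taken in $L^2(\sigma_k)$,
\[
\M_h\M_n\langle T^nG,T^{n+h}G\rangle=\M_n\M_h\langle T^nG,T^{n+h}G\rangle.
\]
\end{Lemma}

\begin{proof}
The right side is $\M_n\langle T^nG,PG\rangle$. By invariance of $\M_h$, the left side equals $\M_h\M_n\langle T^nG,T^{n+h}G_H\rangle$ for every $H$. The two sides therefore differ by at most
\[
\|G\|_\infty\,\M_h\M_n\|T^{n+h}G_H-PG\|=\|G\|_\infty\,\M_n\|T^nG_H-PG\|,
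\]
where $\|G\|_\infty$ is the supremum of $|G|$. This tends to $0$ as $H\to\infty$, by Theorem~\ref{thm:ergodic} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fubini}]
We induct on the number of variables, the case of one variable being trivial. Freezing the outermost variable leaves a product of the same form in the others, so the inner means may be reordered freely. It is thus enough to show that the two outermost means can be interchanged. Call their variables $n$ and $m$, and let $k\ge0$ now denote the number of remaining variables.

Choose a compact set $K$ containing the vectors $a(t)=(f_\epsilon(t))_\epsilon$ for all $t\in\Z$. Then $a$ is a point of $X=K^\Z$. If $T$ is the shift on $X$, each $f_\epsilon$ has the form $t\mapsto F_\epsilon(T^ta)$ with $F_\epsilon\in C(X)$. Group the factors of the product according to which of $n$ and $m$ they involve. What we must prove becomes
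\begin{equation}\label{eq:goal}
\M_n\M_m\int f\cdot T^mv\cdot T^n\overline u\cdot T^{n+m}g\intd\sigma_k
=
\M_m\M_n\int f\cdot T^mv\cdot T^n\overline u\cdot T^{n+m}g\intd\sigma_k
\end{equation}
for $f,v,u,g\in C(X^{\cb{k}})$.

Let $\mathcal H$ be the Hilbert space of the form $\M_m\langle\alpha(m),\beta(m)\rangle$ on bounded sequences $\alpha,\beta\colon\N\to L^2(\sigma_k)$. Define elements $\xi_n$, $\psi$ and $\phi$ of $\mathcal H$ by
\[
\xi_n(m)=T^n\overline u\cdot T^{n+m}g,\qquad
\psi=\M_n\xi_n,\qquad
\phi(m)=\M_n\bigl(\xi_n(m)\bigr).
\]
The mean defining $\psi$ is taken in $\mathcal H$, while the mean defining $\phi(m)$ is taken in $L^2(\sigma_k)$ for each $m$ separately. With $\beta(m)=\overline{f\cdot T^mv}$, the two sides of \eqref{eq:goal} are $\langle\psi,\beta\rangle$ and $\langle\phi,\beta\rangle$. So it suffices to show that $\psi=\phi$ in $\mathcal H$.

The difference $\psi-\phi$ is linear in $g$ and conjugate linear in $u$. By polarization we may assume that $u=g$. In that case
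\[
\Delta(n,h,m)=\langle\xi_n(m),\xi_{n+h}(m)\rangle
=\int T^n\overline g\cdot T^{n+m}g\cdot T^{n+h}g\cdot T^{n+h+m}\overline g\intd\sigma_k
\]
is symmetric in $h$ and $m$. Expanding as in \eqref{eq:norm}, we find
\begin{align*}
\langle\psi,\psi\rangle&=\M_n\M_h\M_m\,\Delta,\\
\langle\psi,\phi\rangle&=\M_n\M_m\M_h\,\Delta=\M_n\M_h\M_m\,\Delta,\\
\langle\phi,\phi\rangle&=\M_m\M_n\M_h\,\Delta=\M_h\M_n\M_m\,\Delta.
\end{align*}
In the last two lines, the second equality only exchanges the names of $h$ and $m$.

Now put $G=\overline g\otimes g\in C(X^{\cb{k+1}})$. By \eqref{eq:recursion},
\[
\M_m\,\Delta(n,h,m)=\langle T^nG,T^{n+h}G\rangle_{L^2(\sigma_{k+1})}.
\]
Lemma~\ref{lem:special} therefore shows that the three inner products above are equal, and hence $\|\psi-\phi\|^2=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ergodic}}\label{sec:proof}

\subsection{From weak convergence to norm convergence}\label{sec:upgrade}
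In this subsection $(Y,\sigma,T_1,\dots,T_k)$ is as in Section~\ref{sec:prelim}, and $I_N\subset\N$ are intervals with $|I_N|\to\infty$. The following notion interpolates between weak convergence and norm convergence.

\begin{Definition}
Let $S\subset\{1,\dots,k\}$. A bounded sequence $(D_N)$ in $L^\infty(\sigma)$ is \emph{$S$-null} if $\|\E_S(bD_N)\|\to0$ for every $b\in L^\infty(\sigma)$.
\end{Definition}

An $S$-null sequence tends weakly to zero in $L^2(\sigma)$. It remains $S$-null after complex conjugation or multiplication by a fixed bounded function.

\begin{Lemma}\label{lem:onedirection}
If $(D_N)$ is $\{j\}$-null and $f\in L^\infty(\sigma)$, then
\[
\lim_{N\to\infty}\frac1{|I_N|}\sum_{n\in I_N}\bigl\|\E_j(T_j^nf\cdot D_N)\bigr\|^2=0.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:relative}, the average equals
\[
\int\Bigl(\frac1{|I_N|}\sum_{n\in I_N}(T_j\times T_j)^n(f\otimes\overline f)\Bigr)\cdot\bigl(D_N\otimes\overline{D_N}\bigr)\intd\lambda_j.
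\]
The first factor converges in the norm of $L^2(\lambda_j)$, by the mean ergodic theorem. The second factor is bounded, and its integral against a product $b\otimes b'$ of bounded functions is
\[
\int\E_j(bD_N)\cdot\E_j(b'\overline{D_N})\intd\sigma\longrightarrow0.
\]
Such products span a dense subspace of $L^2(\lambda_j)$, so the second factor tends weakly to zero. The lemma follows.
\end{proof}

\begin{Proposition}\label{prop:upgrade}
Suppose that $\sigma$ is jointly ergodic. Let $(\xi_n)$ be a bounded sequence in $L^\infty(\sigma)$ that, for each $1\le j\le k$, can be written as
\begin{equation}\label{eq:factor}
\xi_n=u_{j,n}\cdot T_j^nf_j,
\end{equation}
where $|f_j|\le1$, $|u_{j,n}|\le1$ and $T_ju_{j,n}=u_{j,n}$. If the averages $\eta_N=|I_N|^{-1}\sum_{n\in I_N}\xi_n$ converge weakly in $L^2(\sigma)$, then they converge in norm.
\end{Proposition}

\begin{proof}
Let $\eta\in L^\infty(\sigma)$ be the weak limit and put $\delta_N=\eta_N-\eta$. We show by downward induction on $|S|$ that $(\delta_N)$ is $S$-null for every $S\subset\{1,\dots,k\}$. The case $S=\emptyset$ gives the proposition.

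For $S=\{1,\dots,k\}$, joint ergodicity gives $\E_S(b\delta_N)=\int b\delta_N\intd\sigma\to0$. Now let $j\notin S$ and assume that $(\delta_N)$ is $(S\cup\{j\})$-null. Fix $g\in L^\infty(\sigma)$ and put $D_N=\E_S(g\delta_N)$. We have to show that $\|D_N\|\to0$.

We first check that $(D_N)$ is $\{j\}$-null. As $D_N$ is $\inv_S$-measurable, $\E_j(bD_N)$ is unchanged when $b$ is replaced by its conditional expectation on $\inv_S\vee\inv_j$. Also $\|\E_j(bD_N)\|\le\|b\|\,\|D_N\|_\infty$. By linearity and approximation in $L^2(\sigma)$, we may therefore assume that $b=b'b''$, where $b'$ is bounded and $\inv_S$-measurable and $b''$ is bounded and $\inv_j$-measurable. Then \eqref{eq:commute} gives
\[
\E_j(bD_N)=b''\,\E_j\E_S(b'g\delta_N)=b''\,\E_{S\cup\{j\}}(b'g\delta_N),
\]
which tends to zero in norm by the induction hypothesis.

It follows that $D_N'=g\overline{D_N}$ is $\{j\}$-null too. We have
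\[
\|D_N\|^2=\int g\delta_N\overline{D_N}\intd\sigma=\int\eta_ND_N'\intd\sigma-\int\eta D_N'\intd\sigma.
\]
The last integral tends to zero because $D_N'\to0$ weakly. For the other one, \eqref{eq:factor} gives
\[
\Bigl|\int\xi_nD_N'\intd\sigma\Bigr|
=\Bigl|\int u_{j,n}\cdot\E_j(T_j^nf_j\cdot D_N')\intd\sigma\Bigr|
\le\bigl\|\E_j(T_j^nf_j\cdot D_N')\bigr\|.
\]
Averaging over $n\in I_N$, and applying the Cauchy--Schwarz inequality and Lemma~\ref{lem:onedirection}, we get $\int\eta_ND_N'\intd\sigma\to0$. Hence $\|D_N\|\to0$.
\end{proof}

\subsection{Induction on the dimension}\label{sec:induction}
We return to the measures of Definition~\ref{def:sigma}. For $1\le j\le k$, let $T_j$ be the \emph{face transformation} of $X^{\cb{k}}$, which applies $T$ in the coordinates with $\epsilon_j=1$ and fixes the others. These maps commute. They preserve $\sigma_k$, because $T_j$ has the effect of replacing $n_j$ by $n_j+1$ in Definition~\ref{def:sigma}. Joint ergodicity of $\sigma_k$ refers to these transformations.

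\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
The point mass $\sigma_0$ is jointly ergodic, so the theorem follows by induction from the next two claims.

\begin{Claim}
If $\sigma_k$ is jointly ergodic, then \eqref{eq:ergodic} holds for all $g\in C(X^{\cb{k}})$.
\end{Claim}

The quantity $(\M_n\|T^ng_H-Pg\|^2)^{1/2}$ is a seminorm in $g$, bounded by $2\sup|g|$. By the Stone--Weierstrass theorem, we may assume that $g(x)=\prod_\epsilon g_\epsilon(x_\epsilon)$ with $g_\epsilon\in C(X)$ and $|g_\epsilon|\le1$. Given $j$, write $g=u_jf_j$, where $u_j$ collects the factors with $\epsilon_j=0$ and $f_j$ those with $\epsilon_j=1$. Then
\[
T^ng=T^nu_j\cdot T_j^nf_j
\]
and $T^nu_j$ is $T_j$-invariant. So Proposition~\ref{prop:upgrade} applies to $\xi_n=T^ng$.

Suppose that \eqref{eq:ergodic} fails. Then there is $\rho>0$ such that $\M_n\|T^ng_H-Pg\|^2>2\rho$ for infinitely many $H$. Let $e_1,e_2,\dots$ be dense in $L^2(\sigma_k)$ and fix $N\in\N$. Applying Lemma~\ref{lem:means}(ii) to the sequences $n\mapsto\langle T^ng,e_i\rangle$, we can choose one of these values $H\ge N$ so that
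\[
\M_n\Bigl(N\sum_{i=1}^N|\langle T^ng_H-Pg,e_i\rangle|^2\Bigr)<\rho.
\]
Comparing the two means, we find an $n$ for which $\eta_N=T^ng_H$ satisfies
\[
\rho+N\sum_{i=1}^N|\langle\eta_N-Pg,e_i\rangle|^2<\|\eta_N-Pg\|^2\le4.
\]
Thus, as $N\to\infty$, the functions $\eta_N$ converge to $Pg$ weakly but not in norm. Since $\eta_N$ is the average of the sequence $\xi$ over an interval of length at least $N$, this contradicts Proposition~\ref{prop:upgrade}.

\begin{Claim}
If $\sigma_k$ is jointly ergodic, then so is $\sigma_{k+1}$.
\end{Claim}

By \eqref{eq:recursion}, the projection of $X^{\cb{k}}\times X^{\cb{k}}$ onto its first factor sends $\sigma_{k+1}$ to $\sigma_k$. Expanding the square and using \eqref{eq:recursion} again, we obtain
\[
\|1\otimes g_H-p\otimes1\|_{L^2(\sigma_{k+1})}^2=\M_n\|T^ng_H-p\|_{L^2(\sigma_k)}^2
\]
for all $g,p\in C(X^{\cb{k}})$. By approximation, this identity holds for every $p\in L^2(\sigma_k)$. Taking $p=Pg$ and using the first claim, we see that for all $f,g\in C(X^{\cb{k}})$,
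\[
\frac1H\sum_{h=1}^HT_{k+1}^h(f\otimes g)=f\otimes g_H\longrightarrow(f\cdot Pg)\otimes1
\quad\text{in }L^2(\sigma_{k+1}).
\]
The functions $f\otimes g$ span a dense subspace. So, by the mean ergodic theorem, every $T_{k+1}$-invariant function in $L^2(\sigma_{k+1})$ has the form $p\otimes1$ with $p\in L^2(\sigma_k)$. If such a function is also invariant under $T_1,\dots,T_k$, then so is $p$, which is therefore constant. This proves the claim.
\end{proof}

The proofs of Theorems~\ref{thm:fubini} and~\ref{thm:main} are now complete.

\section{Open Questions}

The density finite sums theorem~\cite{KMRR-FS} strengthens Theorem~\ref{thm:main}. It provides a single infinite set $B$ such that a translate of $A$ contains every non-empty sum of at most $k$ distinct elements of $B$. Our argument does not give this.

\begin{Question}
Can the density finite sums theorem be proved using ergodic means in place of structure theory?
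\end{Question}

Kra, Moreira, Richter and Robertson ask in~\cite[Section 8.3]{KMRR} whether Theorem~\ref{thm:main} extends to products $B_1\cdots B_k$ in amenable groups. We have relied on commutativity, in particular for the symmetry of $\Delta$ and for the factorization \eqref{eq:factor}.

\begin{Question}
Is there an analogue of Theorem~\ref{thm:fubini} for amenable groups that yields products of $k$ infinite sets?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AJS}
E.~Ackelsberg, A.~Jamneshan and O.~Shalom, \emph{Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups}, arXiv:2611.09333.

\bibitem{DGJLLM}
M.~Di Nasso, I.~Goldbring, R.~Jin, S.~Leth, M.~Lupini and K.~Mahlburg, \emph{On a sumset conjecture of Erd\H{o}s}, Canad. J. Math. \textbf{67} (2015), 795--809.

\bibitem{EW}
M.~Einsiedler and T.~Ward, \emph{Ergodic theory with a view towards number theory}, Graduate Texts in Mathematics 259, Springer, 2011.

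\bibitem{F}
H.~Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{FK}
H.~Furstenberg and Y.~Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978), 275--291.

\bibitem{Host}
B.~Host, \emph{A short proof of a conjecture of Erd\H{o}s proved by Moreira, Richter and Robertson}, Discrete Anal. (2019), Paper No.~19.

\bibitem{HK}
B.~Host and B.~Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{Jerison}
M.~Jerison, \emph{The set of all generalized limits of bounded sequences}, Canad. J. Math. \textbf{9} (1957), 79--89.

\bibitem{KMRR}
B.~Kra, J.~Moreira, F.~K. Richter and D.~Robertson, \emph{Infinite sumsets in sets with positive density}, J. Amer. Math. Soc. \textbf{37} (2024), 637--682.

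\bibitem{KMRR-FS}
B.~Kra, J.~Moreira, F.~K. Richter and D.~Robertson, \emph{The density finite sums theorem}, Invent. Math. \textbf{243} (2026), 1--31.

\bibitem{KMRR-short}
B.~Kra, J.~Moreira, F.~K. Richter and D.~Robertson, \emph{A short proof of Erd\H{o}s's $B+C$ conjecture}, arXiv:2603.27258.

\bibitem{LS}
S.~Li and Y.~Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.

\bibitem{MP}
A.~Martin-Pizarro and D.~Palac\'in, \emph{Infinite sumsets via model theory}, arXiv:2611.11543.

\bibitem{MRR}
J.~Moreira, F.~K. Richter and D.~Robertson, \emph{A proof of a sumset conjecture of Erd\H{o}s}, Ann. of Math. \textbf{189} (2019), 605--652.

\bibitem{RT}
F.~K. Richter and K.~Tsinas, \emph{Density regularity of $\{x,x+y,xy\}$ in the integers}, arXiv:2609.30410.

\bibitem{S}
E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

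\bibitem{TZ}
T.~Tao and T.~Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper No.~13.

\end{thebibliography}

\end{document}
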